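\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\sigs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cands}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Private Interdependent Valuations via Random Discounts:\\
Short Proofs for Single-Item Auctions and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an auction with interdependent values, each bidder's value is a function of
signals held by all the bidders. Eden, Feldman, Mauras and Mohan [2024] proved
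that if these functions are submodular over signals (SOS), then a single item
can be sold truthfully with a $5$-approximation to the optimal welfare, even
when the functions themselves are private. Their proof analyzes an eating
process by LP duality.

We give a much shorter proof, which also improves the factor to $8/3$. Values
are multiplied by independent uniform discounts, and the welfare and feasibility
arguments each reduce to measuring an interval. For matroid constraints, we
reprove the same authors' $(d+1)$-approximation for $d$-critical valuations by a
greedy coloring. We also extend the factor $8/3$ for SOS valuations to every
matroid, which answers a question they left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

What a drilling right is worth to one firm may depend on surveys carried out by
its competitors. The interdependent values model of Milgrom and
Weber~\cite{MW82} describes such situations: bidder $i$ observes only a signal
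$s_i$, while her value $v_i(s_1,\dots,s_n)$ depends on everyone's signals. A
bidder can then make her rivals look weak by understating what she knows, and
optimal welfare is in general incompatible with truthfulness.

\medskip\noindent{\bf Approximating welfare.}
Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK19} showed that a constant
fraction of the optimum can still be secured when signals have diminishing
returns, a condition known as submodularity over signals (SOS). Their mechanism
needs to know the functions $v_i$.

\medskip\noindent{\bf Unknown valuation functions.}
When the functions are private as well, the best guarantee we know of is the
$5$-approximation of Eden, Feldman, Mauras and Mohan~\cite{EFMM24}. As in earlier
work~\cite{EGZ22,EFGMM23}, each bidder competes against her rivals'
\emph{shadow values}, which are computed with her own signal set to zero. This
makes truthfulness easy. The difficulty is feasibility: every bidder faces a
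different weakened field, and yet the winning probabilities must sum to at most
one. In~\cite{EFMM24} these probabilities come from $n$ eating processes. Each
process is expressed as a linear program, and the sum is bounded through $n$
coupled dual solutions built from products of logarithmic means.

\subsection{Our Results}

Our main contribution is a short, elementary proof of the main theorem
of~\cite{EFMM24} (their Theorem~1), with a smaller constant in place of $5$.

\medskip\noindent{\bf Theorem 1} (Theorem~\ref{thm:main}):
A single item can be sold truthfully to bidders with private SOS valuations so
that the expected welfare is an $8/3$-approximation to the optimum.
\medskip

Multiply each bidder's value by an independent uniform number in $(0,1]$, and
call the bidder with the largest product the \emph{leader}. Call a bidder a
\emph{candidate} if she would lead against her rivals' shadow values. If erasing
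$i$'s signal removes an $\eps$ fraction of the leader's value, then $i$ overtakes
the leader with probability at most $\eps$. Under SOS these fractions sum to at
most one. So there are at most two candidates in expectation, and we can give
each bidder half of her probability of being a candidate.

The proof uses no eating process, linear program or numerical minimization. It
analyzes a different mechanism from that of~\cite{EFMM24}. Their Theorem~3.1 is
stated for the eating mechanism specifically, so Appendix~\ref{app:eating}
also proves that statement, without duality. Nothing else depends on the appendix.

The remaining results concern auctions in which the served bidders must form an
independent set of a matroid. The first is Theorem~2 of~\cite{EFMM24}, whose
factor is optimal already for one item~\cite{EGZ22}.

\medskip\noindent{\bf Theorem 2} (Theorem~\ref{thm:critical}):
On every matroid, private $d$-critical valuations admit a truthful
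$(d+1)$-approximation.
\medskip

We keep the allocation probabilities of~\cite{EFMM24}, and replace their use of
the matroid partition theorem by one pass of greedy coloring. Finally, the
argument for Theorem~1 carries over to matroids, which settles the open problem
in~\cite[Section~1.1]{EFMM24}.

\medskip\noindent{\bf Theorem 3} (Theorem~\ref{thm:matroid}):
On every matroid, private SOS valuations admit a truthful $8/3$-approximation.
\medskip

All three mechanisms make $n^2$ value queries. The first two also run in
polynomial time; we do not claim this for the third. The best factor for SOS
valuations remains open, between the lower bound of $2$ from~\cite{EFFGK19} and
$8/3$.

\subsection{Related Work}

Besides~\cite{EFMM24}, we build directly on two papers. Eden, Goldner and
Zheng~\cite{EGZ22} initiated the study of this model and obtained the factor
$O(\log^2 n)$ under SOS. The truthfulness criterion we use and the comparison
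with shadow values are theirs. Eden, Feldman, Goldner, Mauras and
Mohan~\cite{EFGMM23} obtained the first constant factor, $5.55$. We follow their
plan: randomize the candidacy test, allocate in proportion to the probability of
passing it, and bound the expected number of candidates using the self-bounding
property. Their test rounds all values to one randomly shifted grid and breaks
ties by a random permutation, and counting its candidates is the main technical
work of that paper. What is new here is the use of independent uniform discounts,
which reduces the count to a few lines.

Stabilizing a maximizer by independent noise is an old idea. It underlies
follow-the-perturbed-leader in online learning~\cite{KV05}, and the step of
fixing all random weights but one is familiar from the isolation
lemma~\cite{MVV87}.

For one item and public SOS valuations, the factor $4$ of~\cite{EFFGK19} was
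improved to $3.315$ by Lu, Sun and Zhou~\cite{LSZ22}, and to $2$ for binary
signals by Amer and Talgam-Cohen~\cite{AT21}. Feldman~\cite{Fel26} recently
proved that $3$ is the optimal factor for \emph{universally} truthful mechanisms.
This is consistent with Theorem~1, because here, as in~\cite{EFMM24}, utilities
are expectations over the allocation lottery. Her paper also uses colorings,
namely fractional colorings of a public dependency graph in a single-item auction.

\section{Preliminaries}\label{sec:prelims}

\subsection{Interdependent Valuations and Truthfulness}

We use the model of~\cite{EFMM24}. Bidder $i\in[n]$ privately holds a signal
$s_i\in S_i\subseteq\mathbb R_+$, where $0\in S_i$, and a coordinatewise
non-decreasing function $v_i:S_1\times\dots\times S_n\to\mathbb R_+$ from a known
class. She reports a signal and a function from that class. The mechanism serves
her with probability $x_i$ and charges her $p_i$, so at the true signal profile
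$\sigs$ her utility is $x_iv_i(\sigs)-p_i$.

A mechanism is \emph{truthful}, or \emph{EPIC-IR} (ex-post incentive compatible
and individually rational), if, whenever the others report truthfully, a truthful
report maximizes a bidder's utility and makes it non-negative. With one item, it
is \emph{feasible} if always $\sum_i x_i\le1$, and it is an
\emph{$\alpha$-approximation} if always
$\sum_i x_iv_i(\sigs)\ge\max_i v_i(\sigs)/\alpha$.

Given the reports, we write
\[
a_j=v_j(\sigs)\qquad\text{and}\qquad a_j^{-i}=v_j(\sigs_{-i},0_i)\le a_j
\]
for the value of $j$ and for her shadow value with respect to $i$. For $j\ne i$,
the number $a_j^{-i}$ does not depend on $i$'s report.

\begin{proposition}[\cite{EGZ22}]\label{prop:pricing}
Suppose that $x_i=X_i(a_i)$ for every $i$, where $X_i$ is a non-decreasing
function determined by the reports of the other bidders. Then the mechanism is
EPIC-IR under the payments
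\begin{equation}\label{eq:pay}
p_i=a_iX_i(a_i)-\int_0^{a_i}X_i(t)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
If $i$'s true value is $a$ and her report produces the value $b$, her utility is
$(a-b)X_i(b)+\int_0^bX_i$. By monotonicity this is at most $\int_0^aX_i$, which
is her utility from the truth and is non-negative.
\end{proof}

In every mechanism below, a bidder with $a_j=0$ is never served. Her shadow
values are also $0$, and she affects nobody else's probability. When proving
welfare and feasibility bounds, we therefore discard such bidders and assume that
all $a_j$ are positive.

\subsection{Valuation Classes}

\begin{definition}[SOS]
A valuation $v$ is \emph{submodular over signals} if, for all $i$ and
$s_i\le s_i'$, the increment $v(s_i',\sigs_{-i})-v(s_i,\sigs_{-i})$ is
coordinatewise non-increasing in $\sigs_{-i}$.
\end{definition}

\begin{definition}[$d$-critical]
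A valuation $v$ is \emph{$d$-critical} if at each profile $\sigs$, at most $d$
indices $i$ satisfy $v(\sigs_{-i},0_i)<v(\sigs)$.
\end{definition}

Let $\eps_{ij}\in[0,1]$ be the fraction of $j$'s value that is lost with $i$'s
signal, so that
\[
a_j^{-i}=(1-\eps_{ij})\,a_j .
\]
We use SOS only through the following known property.

\begin{lemma}[Self-bounding~\cite{EGZ22,LSZ22}]\label{lem:sb}
If $v_j$ is SOS, then $\sum_i\eps_{ij}\le1$.
\end{lemma}

\begin{proof}
Let $\sigs^i=(s_1,\dots,s_i,0,\dots,0)$. By SOS,
$\eps_{ij}a_j=a_j-a_j^{-i}\le v_j(\sigs^i)-v_j(\sigs^{i-1})$. The right-hand
sides sum to $a_j-v_j(\mathbf 0)\le a_j$.
\end{proof}

\subsection{Matroid Background}

This subsection is needed only for Section~\ref{sec:matroids}. There, the served
set must be independent in a given matroid on $[n]$, and the optimal welfare is
the largest total value of an independent set.

A set $A$ \emph{spans} $i$, written $i\in\spn(A)$, if
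$\rank(A\cup\{i\})=\rank(A)$. The greedy algorithm scans a set in a given order
and keeps each element that is not spanned by those already kept. We call its
output the \emph{greedy basis}. The elements kept from any prefix form a basis of
that prefix, so an element is kept exactly when its predecessors do not span it.
We use two classical facts.

\begin{theorem}[Edmonds~\cite{Edm71}]\label{thm:edmonds}
(i) For non-negative weights scanned in non-increasing order, the greedy basis is
an independent set of maximum weight.
(ii) If $x\in\mathbb R_+^n$ and $\sum_{i\in S}x_i\le\rank(S)$ for all
$S\subseteq[n]$, then some random independent set contains each $i$ with
probability exactly $x_i$.
\end{theorem}

\section{Random Discounts for Single-Item Auctions with SOS Valuations}
\label{sec:single}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
For private SOS valuations, Mechanism~\ref{mech:rd} is feasible, EPIC-IR, and an
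$8/3$-approximation to the optimal welfare.
\end{theorem}

Truthfulness is Lemma~\ref{lem:truthful}, the welfare bound is
Lemma~\ref{lem:welfare}, and feasibility is Lemma~\ref{lem:feasible}.

\begin{algorithm}[ht]
\begin{enumerate}
\item From the reports, obtain the values $a_i$ and the shadow values $a_j^{-i}$.
\item For $u_1,\dots,u_n$ independent and uniform on $(0,1]$, define the random
set of candidates
\[
\cands=\{\,i:\ a_i>0\ \text{ and }\ u_ia_i>u_ja_j^{-i}\ \text{ for all }j\ne i\,\}.
\]
\item Give bidder $i$ the item with probability $x_i=\frac12\Pr[i\in\cands]$, and
charge her~\eqref{eq:pay}.
\end{enumerate}
\caption{\textbf{Random Discount Mechanism}.}\label{mech:rd}
\end{algorithm}

The discounts $u_i$ serve only to define the numbers $x_i$, so it does no harm if
a particular draw produces many candidates. We call $z_i=u_ia_i$ the
\emph{score} of bidder $i$. The scores are independent, and $z_i$ is uniform on
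$(0,a_i]$. Almost surely a unique bidder $L$, the \emph{leader}, has the highest
score. The leader is a candidate, because $a_j^{-L}\le a_j$ for all $j$.

\begin{lemma}\label{lem:truthful}
Mechanism~\ref{mech:rd} is EPIC-IR.
\end{lemma}

\begin{proof}
Bidder $i$'s report enters the event $i\in\cands$ only through $a_i$, and the
event grows with $a_i$. Apply Proposition~\ref{prop:pricing}.
\end{proof}

\begin{lemma}\label{lem:welfare}
Mechanism~\ref{mech:rd} satisfies $\sum_i x_ia_i\ge\frac38\max_i a_i$.
\end{lemma}

\begin{proof}
Relabel and rescale so that $a_1=\max_i a_i=1$. Fix all scores except $z_1$, and
let $m\in[0,1]$ be the largest of them ($0$ if there are none). With probability
$1-m$ the leader is bidder $1$. Otherwise the leader has score $m$, and hence
value at least $m$. So the conditional expectation of $a_L$ is at least
$1-m+m^2\ge\frac34$. Since the leader is a candidate,
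$\sum_i x_ia_i\ge\frac12\E[a_L]\ge\frac38$.
\end{proof}

\begin{lemma}\label{lem:feasible}
For SOS valuations, Mechanism~\ref{mech:rd} satisfies $\sum_i x_i\le1$.
\end{lemma}

\begin{proof}
Take $i\ne j$ and fix all scores except $z_i$. If $z_j$ is not the largest of the
fixed scores, then $j$ cannot lead. If it is, then $j$ leads when $z_i$ lies
between $0$ and $b=\min(a_i,z_j)$. For $i$ to be a candidate we need
\[
z_i>(1-\eps_{ij})\,z_j\ge(1-\eps_{ij})\,b ,
\]
which holds on at most an $\eps_{ij}$ fraction of that interval. As $z_i$ is
uniform, averaging over the fixed scores gives
$\Pr[i\in\cands,\,L=j]\le\eps_{ij}\Pr[L=j]$. By Lemma~\ref{lem:sb},
\[
2\sum_i x_i=\sum_j\sum_i\Pr[i\in\cands,\,L=j]
\le\sum_j\Pr[L=j]\Big(1+\sum_{i\ne j}\eps_{ij}\Big)\le2. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent{\bf Remark.}
No sampling is needed to compute the allocation. For $a_i>0$,
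\[
x_i=\frac1{2a_i}\int_0^{a_i}\prod_{j\ne i}\min\big(1,\,z/a_j^{-i}\big)\,dz ,
\]
where a factor with $a_j^{-i}=0$ is read as $1$. The integrand is a monomial on
each of at most $n$ intervals, so $x_i$ and the payment~\eqref{eq:pay} have
closed forms.

\section{Mechanisms for Matroid Feasibility Constraints}\label{sec:matroids}

Both mechanisms in this section use the candidacy test of~\cite{EFMM24}, applied
to discounted values. Fix $u_1,\dots,u_n\in(0,1]$. The \emph{real order} lists
the bidders by decreasing score $z_j=u_ja_j$, with ties broken by index. Let
$A_i$ be the set of bidders who are still ahead of $i$, under the same
tie-breaking, after each score $z_j$ with $j\ne i$ is lowered to $u_ja_j^{-i}$.
The set of candidates is
\[
\cands=\{\,i:\ a_i>0\ \text{ and }\ i\notin\spn(A_i)\,\}.
\]

\begin{lemma}\label{lem:cands}
(i) Bidder $i$'s report affects her candidacy only through $a_i$, and raising
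$a_i$ preserves it.
(ii) Every member of the greedy basis of the real order is a candidate.
\end{lemma}

\begin{proof}
(i) The set $A_i$ depends on $i$'s report only through $a_i$, and shrinks as
$a_i$ grows.
(ii) If $i$ is in the greedy basis, then her predecessors in the real order do
not span her, and $A_i$ is a subset of them.
\end{proof}

\subsection{Greedy Coloring for $d$-Critical Valuations}

\begin{theorem}[\cite{EFMM24}]\label{thm:critical}
For every matroid and private $d$-critical valuations, there is a feasible
EPIC-IR mechanism that is a $(d+1)$-approximation to the optimal welfare.
\end{theorem}

\begin{algorithm}[ht]
\begin{enumerate}
\item Compute $\cands$ with $u_1=\dots=u_n=1$.
\item Visit the candidates in reverse real order. Give each candidate $j$ a color
in $\{1,\dots,d+1\}$ not used by any previously visited $i$ with $a_j^{-i}<a_j$.
\item Serve the candidates of a uniformly random color, and
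charge~\eqref{eq:pay}.
\end{enumerate}
\caption{\textbf{Candidate Coloring Mechanism}.}\label{mech:color}
\end{algorithm}

\begin{proof}
We use Mechanism~\ref{mech:color}. Since $v_j$ is $d$-critical, at most $d$
colors are forbidden to $j$, so the coloring succeeds. Each candidate is served
with probability $1/(d+1)$. Truthfulness follows from Lemma~\ref{lem:cands}(i)
and Proposition~\ref{prop:pricing}, and the welfare bound from
Lemma~\ref{lem:cands}(ii) and Theorem~\ref{thm:edmonds}(i).

For feasibility, suppose that $j$ precedes $i$ in the real order and that they
share a color. Then $i$ was colored first, so $a_j^{-i}=a_j$, and hence
$j\in A_i$. Since $i\notin\spn(A_i)$, no member of a color class is spanned by
the earlier members of that class. Thus every class is independent.
\end{proof}

\noindent{\bf Remark.}
The coloring also repairs a step in the February 2024 version of~\cite{EFMM24}.
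The proof of Lemma~4.3 there uses $|S|/\rank(S)\le|\cands|/\rank(\cands)$ for
$S\subseteq\cands$, which can fail. Let the only constraint be that bidders $1$
and $2$ are not both served, and take $v_1=2s_2$, $v_2=v_3=1$ and $s_2=1$. All
three bidders are candidates, and for $S=\{1,2\}$ the two sides are $2$ and
$3/2$. The lemma itself is true, as shown above.

\subsection{Random Discounts for SOS Valuations}

Now take the $u_i$ independent and uniform on $(0,1]$, and set
$x_i=\frac12\Pr[i\in\cands]$ as in Mechanism~\ref{mech:rd}. Ties have probability
zero and are ignored.

\begin{theorem}\label{thm:matroid}
For every matroid and private SOS valuations, these probabilities and the
payments~\eqref{eq:pay} define a feasible EPIC-IR mechanism that is an
$8/3$-approximation to the optimal welfare.
\end{theorem}

The next two lemmas are the matroid versions of Lemmas~\ref{lem:welfare}
and~\ref{lem:feasible}.

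\begin{lemma}\label{lem:mwelfare}
Every independent set $I$ satisfies $\sum_i x_ia_i\ge\frac38\sum_{i\in I}a_i$.
\end{lemma}

\begin{proof}
Let $B$ be the greedy basis of the real order. For $i\in I$, let $m_i$ be the
largest $t>0$ such that $\{j\ne i:z_j\ge t\}$ spans $i$, or $0$ if there is no
such $t$. Then $m_i$ is independent of $z_i$, and $i\in B$ exactly when
$z_i>m_i$.

For $t>0$, the set $B_t=\{j\in B:z_j\ge t\}$ spans every bidder of score at least
$t$, and therefore every $i\in I\setminus B$ with $m_i\ge t$. These $i$ and the
members of $B_t\cap I$ together form an independent subset of $\spn(B_t)$. So
there are at most $|B_t\setminus I|$ such $i$. Integrating over $t$ gives
$\sum_{i\in I\setminus B}m_i\le\sum_{j\in B\setminus I}z_j$. Since $z_j\le a_j$,
\[
\sum_{j\in B}a_j\ \ge\ \sum_{i\in I\cap B}a_i+\sum_{i\in I\setminus B}m_i .
\]
Given $m_i$, bidder $i\in I$ lies outside $B$ with probability
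$q=\min(1,m_i/a_i)$. Her expected contribution to the right-hand side is thus at
least $(1-q+q^2)a_i\ge\frac34a_i$. Finally $B\subseteq\cands$, so
$\sum_i x_ia_i\ge\frac12\E\big[\sum_{j\in B}a_j\big]\ge\frac38\sum_{i\in I}a_i$.
\end{proof}

\begin{lemma}\label{lem:mfeasible}
For SOS valuations, every set $S$ of bidders satisfies
$\sum_{i\in S}x_i\le\rank(S)$.
\end{lemma}

\begin{proof}
Let $B$ be the greedy basis of $S$ in the real order. Take $i\in S$, fix all
scores except $z_i$, and let $B'$ be the greedy basis of $S\setminus\{i\}$. We
have $i\notin B$ exactly when the members of $B'$ ahead of $i$ span her, and in
that case $B=B'$. This happens when $z_i$ lies between $0$ and some $b\le a_i$.

Suppose that $b>0$. Taking $z_i$ just below $b$ shows that
$\{j\in B':z_j\ge b\}$ spans $i$. For $i$ to be a candidate, some $j$ in this set
must lie outside $A_i$, which requires
$z_i\ge(1-\eps_{ij})z_j\ge(1-\eps_{ij})b$. This holds on at most a
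$\sum_{j\in B'}\eps_{ij}$ fraction of the interval. So, conditionally on the
fixed scores,
\[
\Pr[i\in\cands\setminus B]\ \le\ \Pr[i\notin B]\sum_{j\in B'}\eps_{ij}
\ \le\ \E\Big[\sum_{j\in B}\eps_{ij}\Big],
\]
and the same holds trivially when $b=0$. Average over the fixed scores, sum over
$i\in S$, and apply Lemma~\ref{lem:sb}. Since $|B|=\rank(S)$, we obtain
\[
2\sum_{i\in S}x_i=\E\,|\cands\cap S|
\le\rank(S)+\E\Big[\sum_{j\in B}\sum_{i\in S}\eps_{ij}\Big]\le2\rank(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
By Lemma~\ref{lem:mfeasible} and Theorem~\ref{thm:edmonds}(ii), some lottery over
independent sets serves each $i$ with probability $x_i$. Truthfulness follows
from Lemma~\ref{lem:cands}(i) and Proposition~\ref{prop:pricing}. The welfare
bound is Lemma~\ref{lem:mwelfare}.
\end{proof}

\appendix

\section{The Eating Mechanism without Duality}\label{app:eating}

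In the eating process of~\cite{EFMM24} with weights $w_1,\dots,w_n$, bidder $j$
has eaten $(t+\ln w_j)^+$ by time $t$ (nothing if $w_j=0$). The process stops when
the total reaches $1$. Bidder $i$'s own process uses the weight $a_i$ for her and
$a_j^{-i}$ for each $j\ne i$. Let $T_i$ be its stopping time, and let
$y_i=(T_i+\ln a_i)^+$. The \emph{eating mechanism} sets $x_i=y_i/4$ and
charges~\eqref{eq:pay}.

\begin{theorem}[{\cite[Theorem~3.1]{EFMM24}}]
For private SOS valuations, the eating mechanism is feasible, EPIC-IR, and a
$5$-approximation to the optimal welfare.
\end{theorem}

\begin{proof}
\emph{Truthfulness.} Raising $a_i$ cannot delay $T_i$, so the others eat no more
in $i$'s process and $y_i$ does not decrease. Hence
Proposition~\ref{prop:pricing} applies.

For the rest, we compare with the process whose weights are $a_1,\dots,a_n$. Let
$T$ be its stopping time, $y_j^\star$ its shares, and $S=\{j:y_j^\star>0\}$.
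Lowering weights can only delay the end, so $T_i\ge T$ and $y_i\ge y_i^\star$.

\emph{Welfare} (following~\cite{EFMM24}). Normalize $a_1=\max_i a_i=1$, so that
$y_1^\star=T\in(0,1]$. Every $j\in S$ has $a_j>e^{-T}$, and therefore
$\sum_i y_ia_i\ge T+(1-T)e^{-T}$. The tangent to $e^{-T}$ of slope $-0.64$ gives
$e^{-T}\ge0.925-0.64\,T$. By AM--GM,
\[
4\sum_i x_ia_i\ \ge\ 1-(1-T)(0.075+0.64\,T)
\ \ge\ 1-\frac{0.715^2}{4\cdot0.64}\ >\ \frac45 .
\]

\emph{Feasibility.} Let $\delta_i=\min(1,T_i-T)$. Since $y_i\le1$, we have
$y_i\le y_i^\star+\delta_i$. By time $T+\delta_i\le T_i$ in $i$'s process, each
$j\in S$ has eaten at least
\[
\big(y_j^\star+\delta_i+\ln(1-\eps_{ij})\big)^+
\ \ge\ y_j^\star+\delta_i-3\eps_{ij}.
\]
Indeed, if $\eps_{ij}\ge2/3$ the right-hand side is at most $0$, and otherwise
$-\ln(1-\eps_{ij})\le\eps_{ij}/(1-\eps_{ij})\le3\eps_{ij}$. The amounts eaten
total at most $1=\sum_{j\in S}y_j^\star$, so
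$|S|\,\delta_i\le3\sum_{j\in S}\eps_{ij}$. Summing over $i$ and applying
Lemma~\ref{lem:sb} gives $\sum_i\delta_i\le3$. Thus $\sum_i y_i\le4$, that is,
$\sum_i x_i\le1$.
\end{proof}

\end{document}
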